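\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\Real{\mathbb R}
\def\Complex{\mathbb C}
\def\mfk{\mathfrak K}
\def\mch{\mathcal H}
\def\mce{\mathcal E}
\def\mcg{\mathcal G}

\title[Smoothing perturbations and resonances]{Smoothing perturbations of Schr\"odinger operators and the number of resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Schr\"odinger operator in odd dimension $d\geq3$ with a real, smooth, compactly supported potential has a self-adjoint, compactly supported, smoothing perturbation with only $O(r)$ resonances of norm at most $r$. This bound is optimal unless the potential is zero. More generally, the perturbed operator can be given the resonances of any other such potential, together with $O(r)$ further ones. The main step removes $cr^d$ resonances by a perturbation of rank one.
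\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much of the distribution of the resonances of a self-adjoint Schr\"odinger operator is forced by its complete symbol. We find that a linear lower bound is forced, and nothing of higher order.

Let $d\geq 3$ be odd and $V\in L^\infty_{\rm comp}(\Real^d)$. The resonances of $-\Delta+V$ are the poles of the continuation of the cut-off resolvent from $\Im\lambda>0$ to $\Complex$. We write $n_V(r)$ for the number of norm at most $r$, with multiplicity, and $n_V(r,\varphi,\theta)$ for the number of these with argument in $[\varphi,\theta]$. Zworski proved that $n_V(r)=O(r^d)$, and that $n_V(r)\sim cr^d$ for certain radial potentials \cite{zwodd,zwrad}; see also \cite{stefanov}. Generic potentials have order of growth $d$ \cite{ch}. Christiansen \cite{sectors} found the distribution in sectors for the extremal potentials, and for averages over holomorphic families containing one. Versions for generic individual potentials are in \cite{dv,dn,cun}.

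There are complex-valued potentials with no resonances \cite{counterex}, so a general lower bound must use self-adjointness. For real $V\in C_c^\infty(\Real^d)$, $V\not\equiv0$, S\'a Barreto \cite{sb}, improving on \cite{chlb}, showed
\begin{equation}\label{eq:sb}
\limsup_{r\to\infty} n_V(r)/r>0 .
\end{equation}
The exponent $1$ has not been improved, although the order of growth is expected to be $d$ for every nonzero real potential; see \cite[Section 1]{smzw}.

Let $\mfk$ be the set of integral operators whose kernels are real, symmetric, and in $C_c^\infty(\Real^d\times\Real^d)$. For real $V\in C_c^\infty$ and $K\in\mfk$, the operator $-\Delta+V+K$ is self-adjoint, equals $-\Delta$ outside a compact set, and has complete symbol $|\xi|^2+V(x)$. It is a black box Hamiltonian in the sense of \cite{sjzw}, and we use the same notation for its counting functions. In this class we determine the optimal lower bound.

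\begin{thm}\label{thm:linear}
Let $d\geq3$ be odd and let $V\in C_c^\infty(\Real^d)$ be real-valued. There are $K\in\mfk$ and $C>0$ so that
$$n_{V+K}(r)\leq Cr\quad\text{for all } r\geq1.$$
If $V\not\equiv0$, then $\limsup_{r\to\infty}n_{V+K}(r)/r>0$ for every $K\in\mfk$.
\end{thm}

The first statement is the case $V'=0$ of the next theorem.

\begin{thm}\label{thm:prescribe}
Let $d\geq3$ be odd and let $V,V'\in C_c^\infty(\Real^d)$ be real-valued. There are $K\in\mfk$ and an entire function $H\not\equiv0$ of exponential type with the following property. With finitely many exceptions, the resonances of $-\Delta+V+K$ are those of $-\Delta+V'$ together with the zeros of $H$, multiplicities being added. In particular, uniformly in $\varphi$ and $\theta$,
$$n_{V+K}(r,\varphi,\theta)=n_{V'}(r,\varphi,\theta)+O(r).$$
\end{thm}

A self-adjoint perturbation of rank one changes an eigenvalue counting function by at most one. For resonances it can change the order of growth from the largest possible to the smallest.

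\begin{thm}\label{thm:rankone}
The operator $K$ in the first statement of Theorem \ref{thm:linear} can be taken to be $K'+K''$, where $K',K''\in\mfk$, $K''$ has rank one, and $n_{V+K'}(r)\geq cr^d$ for some $c>0$ and all large $r$.
\end{thm}

Our $K$ is not a multiplication operator, and we do not decide whether $n_V$ itself always has order $d$. What the theorems show is that no argument which is stable under smoothing perturbations can improve the exponent in (\ref{eq:sb}). This includes arguments based only on the asymptotic expansion of the scattering phase, since $K$ does not change that expansion.

The proof has three steps. In Section \ref{s:free} we change $V$ by an element of $\mfk$ so that two half-line problems split off and are exactly free. In Section \ref{s:random} we add a random element of $\mfk$ with heavy-tailed coefficients. This makes the large resonances simple, separated and not purely imaginary, and it bounds the scattering determinant from below with only a polynomial loss. In Section \ref{s:main} we find a rank one perturbation whose perturbation determinant has poles at these resonances and only $O(r)$ zeros besides the prescribed ones.

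Some of the ideas have precedents. Baranov and Yakubovich \cite{by} remove a discrete spectrum by a non-self-adjoint rank one perturbation, using the partial fraction expansion of the reciprocal of an entire function. Sj\"ostrand \cite{sj} uses random perturbations to bound resonance determinants from below. Fractional moments in rank one variables come from \cite{am}, and qualitative generic simplicity of resonances is in \cite{kz}. For prescribing resonances in dimension one, see \cite{kor,bg}.

Throughout, $\langle u,v\rangle=\int uv$ is bilinear, $(u\otimes v)w=\langle v,w\rangle u$, and $B_A$ is the ball of radius $A$ about the origin. For functions of $t\in\Real$ we put $\hat G(\lambda)=\int e^{i\lambda t}G(t)dt$. For a point $\lambda$ (or $z$) of the closed upper half plane we write $r$ for its norm and $y$ for its imaginary part. Estimates involving $r$ are meant for large $r$.

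\section{Some complex analysis}

This section contains three lemmas which do not involve scattering theory. Let $\mce$ be the set of even entire functions of exponential type which are real and rapidly decreasing on $\Real$.

\begin{lemma}\label{l:entire}
(a) If $\beta\in\mce$ and $\beta\geq0$ on $\Real$, then $\beta=\kappa_0^2+\lambda^2\kappa_1^2$ with $\kappa_0,\kappa_1\in\mce$.

(b) If $w\geq0$ is bounded and rapidly decreasing on $\Real$, there is a $\beta\in\mce$ of type at most $1$ with $\beta\geq w$ and $\sup\langle\lambda\rangle^n\beta\leq C_n\sup\langle\lambda\rangle^nw$ on $\Real$ for every $n\geq 0$.
\end{lemma}

\begin{proof}
(a) By Akhiezer's theorem \cite[Appendix V]{levin}, a nonzero $\beta$ equals $|\kappa|^2$ on $\Real$ for some $\kappa$ of exponential type with no zeros in the open upper half plane. Such a $\kappa$ is unique up to a factor $e^{i(a+b\lambda)}$ with $a,b\in\Real$. The function $\overline{\kappa(-\bar\lambda)}$ is another one, with the same modulus on $i\Real$. After multiplying $\kappa$ by a constant we may therefore assume the two are equal. Then $\kappa=\kappa_0+i\lambda\kappa_1$ with $\kappa_0,\kappa_1\in\mce$.

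(b) Convolve $\sup_{|\mu|\geq|\lambda|-1}w(\mu)$ with a fixed nonnegative element of $\mce$ of type $1$ which is at least $1$ on $[-1,1]$.
\end{proof}

In the next lemma it is essential that $C$ does not depend on $n$.

\begin{lemma}\label{l:heavy}
There are $\alpha\in(0,1)$ and $C>0$ so that the following holds. Let $X_1,\dots,X_n$ be independent with $\mathbb P(X_i>x)=x^{-\alpha}$ for $x\geq1$, and let $F$ be a polynomial on $\Complex^n$ which is affine in each variable. Then
$$\mathbb E\,|F(X)|^{-1/2}\leq C|F(x)|^{-1/2}\quad\text{whenever } x\in\Complex^n,\ \sum|x_i|\leq1.$$
\end{lemma}

\begin{proof}
For $b>0$,
$$\mathbb E\,|1-bX_1|^{-1/2}-1=\alpha b^\alpha\int_b^\infty\big(|1-x|^{-1/2}-1\big)x^{-1-\alpha}dx.$$
The integrand is positive on $(0,2)$ and negative on $(2,\infty)$, and its integral over $(0,\infty)$ is $O(1)-1/\alpha$ as $\alpha\to0$. So for a small fixed $\alpha$ the right side is negative for all $b$. Since $|a+bX_1|\geq\big||a|-|b|X_1\big|$ and $X_1$ has a bounded density, there is a $c>0$ with
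$$\mathbb E\,|a+bX_1|^{-1/2}\leq\max(|a|,c|b|)^{-1/2},\qquad a,b\in\Complex.$$
Write $F=\sum_IF_I\prod_{i\in I}x_i$. Integrating one variable at a time gives $\mathbb E|F(X)|^{-1/2}\leq(c^{|I|}|F_I|)^{-1/2}$ for every $I$. Finally,
$$|F(x)|\leq\prod_i(1+|x_i|/c)\max_I c^{|I|}|F_I|\leq e^{1/c}\max_Ic^{|I|}|F_I|.\qedhere$$
\end{proof}

The third lemma will be used to separate resonances. Here $\varrho$ is large and $C$ depends only on $C_0$.

\begin{lemma}\label{l:koebe}
Let $h=h_1/h_2$, where $h_1,h_2$ are entire, $|h_j|\leq\exp(\varrho^{C_0})$ for $|\lambda|\leq30\varrho$, and $|h_2(-i)|\geq\exp(-\varrho^{C_0})$. Let $S$ be a set of at most $\varrho^{C_0}$ points. Then there is a set $\Sigma\subset\Complex$ of at most $\varrho^C$ points with the following property. Suppose $\epsilon\geq e^{-\sqrt\varrho}$, $|z|\leq\varrho$, $|z_0-z|\leq\varrho$, $h(z)\neq\infty$, and
$$\dist(h(z),\Sigma)\geq2\epsilon,\qquad|h(z_0)-h(z)|\geq2\epsilon.$$
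Then $\rho=\epsilon/(16|h'(z)|)$ is at most $|z-z_0|$. The disc $D(z,\rho)$ contains no point of $S$, no pole of $h$, and no solution of $h=h(z)$ other than $z$.
\end{lemma}

\begin{proof}
By Jensen's formula and the minimum modulus theorem \cite[Chapter I]{levin}, $h$ has at most $\varrho^C$ poles in $|\lambda|\leq4\varrho$, and $|h|\leq\exp(\varrho^C)$ on some circle about $0$ with radius in $[3\varrho,4\varrho]$. Inside this circle $h$ is the sum of its principal parts and a Cauchy integral. Replace the latter by a Taylor polynomial. We get a rational function $\tilde h$ of degree at most $\varrho^C$ with
$$|h-\tilde h|+|(h-\tilde h)'|\leq e^{-\varrho}\quad\text{for }|\lambda|\leq2\varrho.$$
Let $\Sigma$ consist of the finite points among the critical values of $\tilde h$ and $\tilde h(S\cup\{\infty\})$.

The disc $D(\tilde h(z),\epsilon)$ misses $\Sigma$. So $\tilde h$ has a univalent inverse on it, with values in $\Complex\setminus S$, sending $\tilde h(z)$ to $z$. By Koebe's theorem the image contains $D(z,\rho_1)$, where $\rho_1=\epsilon/(4|\tilde h'(z)|)$. It does not contain $z_0$. Hence $\rho_1\leq|z-z_0|$ and $|\tilde h'(z)|\geq\epsilon/(4\varrho)$, which gives $\rho\leq\rho_1/2$. By the growth theorem for univalent functions, $|\tilde h-\tilde h(z)|\geq\epsilon/18$ on $|\lambda-z|=\rho_1/2$. Rouch\'e's theorem finishes the proof.
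\end{proof}

\section{The function $s_W(\lambda)=\det S_W(\lambda)$}

Let $W$ be a bounded, real, self-adjoint operator on $L^2(\Real^d)$ which is \emph{supported in $B_A$}, meaning that $W=\chi W\chi$ for the indicator $\chi$ of $B_A$. Let $R_W(\lambda)$ be the continuation of $(-\Delta+W-\lambda^2)^{-1}$. We regard resolvents as operators on $L^2(B_A)$, except when a function of larger support is involved. With $\mathsf S(t)=\sin(t|D|)/|D|$ we have $R_0(\lambda)=\int_0^\infty e^{i\lambda t}\mathsf S(t)dt$, and $\chi\mathsf S(t)\chi=0$ for $|t|>2A$. For $\Im\lambda\geq0$,
\begin{equation}\label{eq:free}
\langle\lambda\rangle\|R_0(\lambda)\|+\|R_0(\lambda)\|_{L^2\to H^1}\leq C,\qquad
\|R_0(-\lambda)\|+\|R_0'(-\lambda)\|\leq Ce^{2Ay}.
\end{equation}
Put $L_W=I+WR_0$. Then $R_WL_W=R_0$ and $L_W^{-1}=I-WR_W$, and the nonzero resonances are, with multiplicity, the zeros of the regularized determinant $\det_{2d}L_W$. The entire function $D_W=\det(I-(WR_0)^{2d})$ vanishes at the resonances and satisfies
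\begin{equation}\label{eq:apriori}
|D_W(\lambda)|+\|D_W(\lambda)R_W(\lambda)\|\leq Ce^{C|\lambda|^d},
\end{equation}
where $C$ depends only on $d$, $A$ and a bound for $\|W\|$. In particular $n_W(r)=O(r^d)$. These facts are proved as for potentials \cite[Chapter 3]{dz}; the proofs use only the boundedness and the support of $W$.

Let $Y_j$ be a real orthonormal basis of spherical harmonics, with nondecreasing degrees $\ell_j$. Put $\varphi_j(x)=\int_{\mathbb S^{d-1}}e^{i\lambda x\cdot\omega}Y_j(\omega)d\omega$. Then
\begin{equation}\label{eq:E}
E(\lambda):=R_0(-\lambda)-R_0(\lambda)=\gamma\sum_j(-1)^{\ell_j}\varphi_j\otimes\varphi_j,\qquad\gamma=\frac{\lambda^{d-2}}{2i(2\pi)^{d-1}}.
\end{equation}
By Taylor expansion of the exponential, there is a $C_A$ so that on $B_A$ the $\varphi_j$ and the kernel of $E$ are within $e^{-2r}$, in $C^1$, of polynomials of degree $C_Ar$, and so that $\sum_{\ell_j>C_Ar}\|\varphi_j\|^2\leq e^{-2r}$. Markov's inequality for polynomials on a ball now gives
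\begin{equation}\label{eq:markov}
\|v\|_{H^1(B_A)}\leq Cr^2\|v\|+e^{-r}\quad\text{if } v=\varphi_j,\text{ or if } v=E(\lambda)w\text{ with }\|w\|\leq1 .
\end{equation}

The scattering determinant is
$$s_W(\lambda)=\det\big(L_W(\lambda)^{-1}L_W(-\lambda)\big)=\det(I+T_WE),\qquad T_W=W-WR_W(\lambda)W.$$
It does not depend on $A$, satisfies $s_W(\lambda)s_W(-\lambda)=1$ and $s_W(-\bar\lambda)=\overline{s_W(\lambda)}$, and so has modulus $1$ on $\Real$. Its large zeros in the upper half plane are the negatives of the large resonances, with multiplicity. The singular values of $E$ are $|\gamma|\|\varphi_j\|^2$, so
\begin{equation}\label{eq:upper}
\ln|s_W(\lambda)|\leq Cr^{d-1}(y+\ln r).
\end{equation}
For $K\in\mfk$ we have $L_{W+K}=(I+KR_W)L_W$, and hence
\begin{equation}\label{eq:chain}
s_{W+K}(\lambda)=s_W(\lambda)\frac{\det(I+KR_W(-\lambda))}{\det(I+KR_W(\lambda))}.
\end{equation}
If $P=-\Delta+W$ preserves $C_c^\infty$ and $w\in C_c^\infty$, then
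\begin{equation}\label{eq:expand}
R_W(\pm\lambda)w=-\sum_{j<n}\lambda^{-2j-2}P^jw+\lambda^{-2n}R_W(\pm\lambda)P^nw.
\end{equation}

Let $\Lambda_M=\{0\leq y\leq M\ln r\}$. We recall two results about real $V\in C_c^\infty(\Real^d)$.

The first is the non-trapping estimate of Lax--Phillips and Vainberg \cite[Section 4.6]{dz}. For each $A$ there is a $C_1$, independent of $M$, so that $\|R_V(-\lambda)\|\leq C_Mr^{-1}e^{C_1y}$ for large $\lambda\in\Lambda_M$.

The second is the expansion of the scattering phase; see \cite[Chapter 3]{dz} and \cite[Section 2.2]{smzw}. As $\lambda\to+\infty$,
\begin{equation}\label{eq:phase}
\frac1i\ln s_V(\lambda)\sim a_0+\sum_{j\geq1}a_j\lambda^{d-2j},
\end{equation}
where the $a_j$ are real and $a_2$ is a nonzero multiple of $\int V^2$. If $R_V$ has no poles in $\Im\lambda\geq0$ and $\ln s_V(0)=0$, then $a_0=0$ by Levinson's theorem. We put $p_V(\lambda)=\sum_{1\leq j<d/2}a_j\lambda^{d-2j}$.

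\begin{lemma}\label{l:log}
Let $W\in V+\mfk$ and $M>0$. For large $\lambda\in\Lambda_M$ we have $\|R_W(-\lambda)\|\leq e^{C_1y}$. The expansion (\ref{eq:phase}) holds for $s_W$, uniformly in $\Lambda_M\cap\{\Re\lambda>0\}$, and may be differentiated.
\end{lemma}

\begin{proof}
Use (\ref{eq:expand}) with $n$ large. In $\Lambda_M$ and in the trace norm, $KR_V(\pm\lambda)=O(r^{-2})$, and the difference of these two operators is $O(r^{-\infty})$. This gives the resolvent bound, and $s_W/s_V=1+O(r^{-\infty})$ by (\ref{eq:chain}).

The resolvent bound shows that (\ref{eq:upper}) also holds for $s_W(-\lambda)=1/s_W(\lambda)$ in every $\Lambda_M$. By the Borel--Carath\'eodory inequality, $\ln s_W=O(x^d)$ on $D(x,4M\ln x)$ as $x\to+\infty$. Now apply the two constants theorem, on the two halves of this disc, to $\ln s_W$ minus a long partial sum of the expansion. This proves the expansion on $D(x,2M\ln x)$, and Cauchy's estimates give the derivatives.
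\end{proof}

\section{Two free channels}\label{s:free}

Let $Z_3,Z_4$ be the normalized zonal harmonics of degrees $3$ and $4$ about the $x_d$-axis. Let $\mch_0\subset L^2(\Real^d)$ consist of the functions $v_3(|x|)Z_3+v_4(|x|)Z_4$, and let $\Pi$ be the projection onto $\mch_1=\mch_0^\perp$. Translations do not affect our theorems, so we assume $\supp V\subset\{x_d>|x|/2\}$.

\begin{prop}\label{p:free}
There is a real unitary operator $U=U^{-1}$ which commutes with $\Delta$, maps $L^2(B_b)$ into $L^2(B_{b+C})$ for every $b$, and satisfies $UVU-\Pi UVU\Pi\in\mfk$.
\end{prop}

\begin{proof}
Call a real compactly supported distribution $e$ a \emph{generator of degree $n$} if $\hat e(\lambda\,\cdot)$ contains only spherical harmonics of degree at least $n$, and $\int_{\mathbb S^{d-1}}|\hat e(\lambda\omega)|^2d\omega=\lambda^{2n}$ for $\lambda\in\Real$. Its \emph{channel} is the space of $f\in L^2$ of the form $\kappa(|D|)e$. For generators $e,e'$ of degree $n$ set
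$$U_{e'e}f=\kappa_f(|D|)e',\qquad\kappa_f(\lambda)=\lambda^{-2n}\int_{\mathbb S^{d-1}}\hat f(\lambda\omega)\hat e(-\lambda\omega)d\omega.$$
This is a real partial isometry from one channel onto the other, and it commutes with $\Delta$. The component of degree $\ell$ of an entire function of $\xi=\lambda\omega$ is $O(\lambda^\ell)$ at $0$. So if $f$ is supported in $B_b$, then $\kappa_f$ is even, entire and of type at most $b+C$. By the Paley--Wiener theorem $U_{e'e}f$ is supported in $B_{b+C}$, with a new $C$.

The space $\mch_0$ is the sum of the channels of the generators $e_n^0$ given by $\hat e^0_n=i^n|\xi|^nZ_n$, $n=3,4$. We construct generators $e_3,e_4$ whose singularities never reach $\supp V$. Let $h_n$ be the real homogeneous distribution with
$$\hat h_n(\xi)=i^n\Re\big((\xi_1+i\xi_2)^n\big)\theta(\xi_d/|\xi|).$$
Here $\theta\in C_c^\infty((-1/4,1/4))$ is real and even, and is normalized so that $\hat h_n$ has norm $1$ on the sphere. Let $\tilde e_n$ be $h_n$ times a radial cutoff equal to $1$ near $0$. The Fourier transform of $\tilde e_n-h_n$ decreases rapidly at infinity. Under rotations of the $(x_1,x_2)$-plane $\tilde e_n$ has weights $\pm n$, so it contains only harmonics of degree at least $n$. Thus the squared norm of its Fourier transform over the sphere $\xi=\lambda\omega$ is $\lambda^{2n}(1+w(\lambda))$, with $w\in\mce$.

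By Lemma \ref{l:entire}(b) there are $\beta\in\mce$ and an integer $N$ with $|w|/N\leq\beta\leq1$ on $\Real$. Then $(1-\beta)^{2N}(1+w)\leq1$, and Lemma \ref{l:entire}(a) gives
$$1-(1-\beta)^{2N}(1+w)=\kappa_0^2+\lambda^2\kappa_1^2.$$
Choose real normalized harmonics $Y,Y'$ of degrees $n,n+1$ and weights $\pm(n-2)$. Define $e_n$ by adding to $(1-\beta(|D|))^N\tilde e_n$ the function in $C_c^\infty$ whose Fourier transform is
$$i^n|\xi|^n\kappa_0(|\xi|)Y+i^{n+1}|\xi|^{n+1}\kappa_1(|\xi|)Y'.$$
Then $e_n$ is a generator of degree $n$. Comparing weights and degrees, we see that the channels of $e_3,e_4,e_3^0,e_4^0$ are mutually orthogonal. Let $U$ exchange those of $e_n$ and $e_n^0$ by the maps above, and be the identity on the orthogonal complement.

The wave front set of $e_n$ lies in $\{x=0,\ |\xi_d|\leq|\xi|/4\}$. Hence $\cos(t|D|)e_n$ is smooth in $(t,x)$ for $x$ near $\supp V$. Since $U_{e_ne_n}f=(2\pi)^{-1}\int\hat\kappa_f(t)\cos(t|D|)e_n\,dt$, the operator $VU_{e_ne_n}$ is smoothing. Its kernel has compact support, as one sees from its adjoint. Since $U$ is bounded on every Sobolev space, $UVU(I-\Pi)=UV(U_{e_3e_3}+U_{e_4e_4})U$ has kernel in $C_c^\infty$. This proves the proposition.
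\end{proof}

Note that $U\mfk U=\mfk$, and that $W$ and $UWU$ have the same resonances and the same scattering determinant. So Lemma \ref{l:log} holds for $W\in UVU+\mfk$, with a new $C_1$, and it is enough to construct our operators in this class.

\section{A random perturbation}\label{s:random}

Let $V,V'$ be as in Theorem \ref{thm:prescribe}, and set
$$s_*=s_{V'}\exp\big(i(p_V-p_{V'})\big).$$
By (\ref{eq:upper}) there is a $C_2\geq1$ with $\ln|s_*|\leq C_2r^{d-1}y$ for $y\geq\ln r$. Choose $a$ so that $W_1=\Pi UVU\Pi$ is supported in $B_{a-1}$. Fix $A\geq3a+5$, large depending on $C_2$ and $d$ as required in Lemma \ref{l:large}.

Let $J_\epsilon$ be a radial mollifier. Then $W_0=W_1-J_\epsilon W_1J_\epsilon$ tends strongly to $0$ as $\epsilon\to0$. By (\ref{eq:free}) and the compactness of $H^1(B_A)\subset L^2(B_A)$, we can fix $\epsilon$ so that
$$\|W_0R_0(\lambda)\|\leq1/8\quad\text{for }\Im\lambda\geq0 .$$
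We have $W_0=\Pi W_0\Pi\in UVU+\mfk$, and $W_0$ is supported in $B_a$. By Lemma \ref{l:log} there is a nondecreasing function $M(r)\to\infty$, $M(r)\leq\ln r$, so that
\begin{equation}\label{eq:zone}
\|R_{W_0}(-\lambda)\|\leq e^{C_1y},\qquad\tfrac12|e^{ip_V}|\leq|s_*|\leq2|s_{W_0}|\qquad\text{if } y\leq M(r)\ln r.
\end{equation}
Put $\Omega=|s_*|$ in this region and $\Omega=\exp(C_2r^{d-1}y)$ in the rest of the upper half plane. Thus $\Omega\geq|s_*|$ for large $r$.

\begin{prop}\label{p:random}
There are $W=\Pi W\Pi\in UVU+\mfk$, supported in $B_A$, and constants $r_0,C$, so that $\|WR_0(\lambda)\|\leq1/4$ for $\Im\lambda\geq0$ and the following hold. Let $Z$ be the set of zeros of $s_W$ in $\{r\geq r_0,\ y\geq0\}$.
\begin{enumerate}
\item[(a)] $(\Omega/|s_W|)^{1/2}r^{-3}$ is integrable over $\{r\geq r_0,\ y\geq0\}$ with respect to area.
\item[(b)] $Z\cap i\Real=\emptyset$. On $Z$ we have $y\geq1$, and $y/\ln r\to\infty$ as $r\to\infty$.
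\item[(c)] Each $z\in Z$ is a simple zero, at distance at least $e^{-Cy}$ from the others. The residue of $R_W$ at $-z$ has norm at most $e^{Cy}$.
\end{enumerate}
\end{prop}

We first describe the random operator, and then prove the proposition in four lemmas. In this section we work on $\mch_1$, and omit $Z_3,Z_4$ from the basis $Y_1,Y_2,\dots$.

Fix $0\leq\psi\in C_c^\infty((0,1))$, $\psi\not\equiv0$. The \emph{bumps of generation $k\geq1$} are the functions
$$\psi(2^k|x|/A-p)\,Y_j(x/|x|),\qquad1\leq p<2^k,\quad j\leq2^k,$$
normalized in $L^2$. For $u\in\mch_1\cap H^1(B_A)$ we have
$$\|u\|\leq C2^k\max_b|\langle u,b\rangle|+C2^{-k/(d-1)}\|u\|_{H^1},$$
where $b$ runs over these bumps. To see this, use the angular gradient for the harmonics with $j>2^k$, Hardy's inequality on $|x|<2^{-k}A$, and Poincar\'e's inequality on each remaining radial interval. Put $k(r)=\lceil4d\log_2r\rceil$. It follows that for $k(r)\leq k\leq k(2r)$,
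\begin{equation}\label{eq:frame}
\|u\|_{H^1}\leq r^3\|u\|\quad\Longrightarrow\quad\|u\|\leq r^C\max_b|\langle u,b\rangle|.
\end{equation}

Let $\phi_i$ list all bumps $b$ and all sums $b+b'$ of two different bumps of the same generation. At most $16^k$ of the $\phi_i$ have generation $k$. With $P_0=-\Delta+W_0$, they satisfy $\|P_0^j\phi_i\|\leq\Gamma_j16^{jk}$ for some constants $\Gamma_j$. Choose nondecreasing integers $\nu_k\to\infty$ with $\nu_1=1$ and $\nu_{2k}\leq\nu_k+1$, growing so slowly that
\begin{equation}\label{eq:slow}
\nu_{k(r)}=o(M(r)),\qquad\max_{j\leq\nu_{k(r)}}\Gamma_j\leq r^{1/2}\ \text{ for large } r.
\end{equation}
Set $\mu_k=\mu_02^{-k\nu_k}$, where $\mu_0\in(0,1)$ is small. Let $X_i$ and $\alpha$ be as in Lemma \ref{l:heavy}, and put $N=6/\alpha$ and $\varsigma=(-1)^{(d-3)/2}$. For $\phi_i$ of generation $k$ define
$$\sigma_i=\begin{cases}\varsigma(-1)^{\ell_j}\mu_kX_i&\text{if $\phi_i$ is a bump with angular factor $Y_j$},\\ 2^{-(N+2)k-3}\mu_kX_i&\text{if $\phi_i$ is a sum of two bumps},\end{cases}$$
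and let
$$K_\sigma=\sum_i\sigma_i\,\phi_i\otimes\phi_i,\qquad W=W_0+K_\sigma.$$

Let $\mcg$ be the event that $X_i\leq2^{Nk}$ for all $k$ and all $\phi_i$ of generation $k$. It has probability at least $1-\sum_k4^{-k}=2/3$. On $\mcg$ the kernel of $K_\sigma$ converges in $C^\infty$, so $K_\sigma\in\mfk$, and $\sum|\sigma_i|\leq C\mu_0$. We take $\mu_0$ so small that on $\mcg$ the trace norms of $K_\sigma R_0(\lambda)$ and $K_\sigma R_{W_0}(\lambda)$ are at most $1/8$ for $\Im\lambda\geq0$, also after deleting a term of the sum. Then $\|WR_0\|\leq1/4$ there. The function
$$F_\sigma(\lambda)=\det\big(L_{W_0}(\lambda)^{-1}L_W(-\lambda)\big)=s_W(\lambda)\det(I+K_\sigma R_{W_0}(\lambda))$$
is affine in each $\sigma_i$, and the last factor has modulus between $1/2$ and $2$. We also use this notation for finitely supported complex sequences $\sigma$.

\begin{lemma}\label{l:large}
For large $\lambda$ in the upper half plane, $\mathbb E\big[1_\mcg|s_W(\lambda)|^{-1/2}\big]\leq C\,\Omega(\lambda)^{-1/2}$.
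\end{lemma}

\begin{proof}
Let $k=k(r)$. It is enough to find a complex $\sigma$, supported on the bumps of generation $k$, with $\sum|\sigma_i|\leq\mu_k$ and $|F_\sigma(\lambda)|\geq\Omega(\lambda)/4$. The lemma then follows from Lemma \ref{l:heavy}, applied to truncations of the random sequence, and Fatou's lemma. If $y\leq M(r)\ln r$, take $\sigma=0$ and use (\ref{eq:zone}).

Suppose $y>M(r)\ln r$. Let $\theta\in C_c^\infty(B_A)$ equal $1$ on $B_{A-1}$. A solution of $(\Delta+\lambda^2)u=0$ satisfies $\theta u=R_0(\lambda)[-\Delta,\theta]u$. The decay of the kernel of $R_0(\lambda)$ gives
\begin{equation}\label{eq:interior}
\|u\|_{L^2(B_b)}\leq r^Ce^{-(A-b-1)y}\|u\|_{L^2(B_A)},\qquad b\leq A-2.
\end{equation}

Let $\mathcal J$ be the set of $j$ with $\ell_j\leq C_Ar$ and $\|\varphi_j\|\geq e^{-r}$. Then $|\mathcal J|\leq r^d$ and $\sum_{j\notin\mathcal J}|\gamma|\|\varphi_j\|^2\leq1$. Put $v_j=\varphi_j/\|\varphi_j\|$. By (\ref{eq:markov}) and (\ref{eq:frame}), for each $j\in\mathcal J$ there is a bump $b_j$ with angular factor $Y_j$ and $|\langle v_j,b_j\rangle|\geq r^{-C}$. Give it the coefficient $\eta\zeta_j\langle v_j,b_j\rangle^{-2}$. Here $|\zeta_j|=1$, $(-1)^{\ell_j}\gamma\zeta_j>0$, and $\eta=\mu_kr^{-C'}$ with $C'$ large and fixed. Set all other coefficients to $0$.

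Let $\mathsf V:\ell^2\to L^2(B_A)$ be the isometry with columns $v_j$. By (\ref{eq:slow}) and (\ref{eq:interior}), $\|1_{B_a}\mathsf V\|\leq\eta$. So $\|W\mathsf V\|\leq r^C\eta$, and in operator norm
$$\mathsf V^tT_W\mathsf V=\diag(\eta\zeta_j1_{j\in\mathcal J})+O(r^C\eta^2),$$
with $C$ independent of $C'$. Let $\mathsf N=\diag((-1)^{\ell_j}\gamma\|\varphi_j\|^2)$ and $\mathsf D=I+\eta|\mathsf N|1_{\mathcal J}$. The trace norm of $\mathsf D^{-1}\mathsf N$ is at most $r^d/\eta+1$. Hence, if $C'$ is large,
\begin{equation}\label{eq:product}
s_W(\lambda)=\det(I+\mathsf N\mathsf V^tT_W\mathsf V)=(1+o(1))\prod_{j\in\mathcal J}\big(1+\eta|\gamma|\|\varphi_j\|^2\big).
\end{equation}

The radial factor of $\varphi_j$ is $(2\pi)^{d/2}i^{\ell_j}w^{1-d/2}J_{\ell_j+d/2-1}(w)$, where $w=\lambda|x|$. The Bessel function has only real zeros, so by its product formula the modulus at $w$ is at least the modulus at $|w|$. If $\ell_j\leq r$, the mean square of the Bessel function over $[2r,3r]$ is at least $c/r$. Thus $\|\varphi_j\|_{L^2(B_3)}\geq r^{-C}$, and (\ref{eq:interior}) gives $\eta|\gamma|\|\varphi_j\|^2\geq e^{(2A-9)y}$. There are at least $c(d)r^{d-1}$ such $j$. So the product in (\ref{eq:product}) is at least $\Omega(\lambda)$, provided $c(d)(2A-9)\geq C_2$.
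\end{proof}

\begin{lemma}\label{l:depth}
On $\mcg$, the large zeros of $s_W$ in the upper half plane satisfy $y\geq c\,\nu_{k(2r)}\ln r$. In particular $\mu_{k(2r)}\geq e^{-Cy}$ at these zeros.
\end{lemma}

\begin{proof}
Let $k_1=\lfloor(2N+12)^{-1}\log_2r\rfloor$ and $n=\lfloor\nu_{k_1}/5\rfloor$. Splitting the sum at $k_1$ and using (\ref{eq:slow}), we find for $j\leq n$ that
$$\|P_0^jK_\sigma\|\leq\Gamma_j\sum_k2^{(N+5+4j-\nu_k)k}\leq2r^{j+1}.$$
By (\ref{eq:expand}) and (\ref{eq:zone}), $\|R_{W_0}(-\lambda)K_\sigma\|\leq4/r+2r^{1-n}e^{C_1y}<1$ if $y\leq n\ln r/(2C_1)$. Then $-\lambda$ is not a resonance. Finally, $\nu_{k(2r)}\leq\nu_{k_1}+C$.
\end{proof}

The signs of the $\sigma_i$ were chosen for the next lemma.

\begin{lemma}\label{l:axis}
On $\mcg$, $s_W(iy)\neq0$ for large $y$.
\end{lemma}

\begin{proof}
At $\lambda=iy$ the $\varphi_j$ and $T=T_W$ are real, and $\gamma$ has sign $\varsigma$. Write $E=\gamma(E_+-E_-)$, where $E_\pm\geq0$ collect the terms with $(-1)^{\ell_j}=\pm1$. If $s_W(iy)=0$, there is a real $v\neq0$ with $v=-ETv$. Its even and odd parts are $v_\pm=\mp\gamma E_\pm Tv$, so
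\begin{equation}\label{eq:sign}
\varsigma\big(\langle Tv_+,v_+\rangle-\langle Tv_-,v_-\rangle\big)=-|\gamma|\langle(E_++E_-)Tv,Tv\rangle\leq0.
\end{equation}

Let $q(u)=\sum|\sigma_i|\langle u,\phi_i\rangle^2$, summed over the bumps. We claim that $\|u\|^2_{L^2(B_a)}\leq o(1)q(u)$ as $y\to\infty$, uniformly for real solutions $u=\sum u_j(|x|)Y_j$ of $\Delta u=y^2u$. Each $u_j(\rho)$ is a multiple of $\rho^{\ell_j}w_j(y\rho)$, where $w_j$ is a transcendental entire function with nonnegative Taylor coefficients. Hence $|u_j|$ is increasing, and $|u_j(a)|\leq2^{-\ell_j}\epsilon_j(y)|u_j(2a)|$ with $\epsilon_j\leq1$ and $\epsilon_j(y)\to0$. Take the least $k\geq2$ with $2^k\geq j$. The outermost bump of this generation with angular factor $Y_j$ contributes at least $c\mu_k2^{-k}u_j(2a)^2$ to $q(u)$. Since $\mu_k\geq\mu_02^{-k^2}$ and $k\leq C\ln(2+\ell_j)$, we have $4^{-\ell_j}2^k/\mu_k\to0$ as $j\to\infty$. This proves the claim.

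On $\mcg$, the sums of two bumps contribute at most $q(u)/4$ to $\langle K_\sigma u,u\rangle$. Also $\|K_\sigma u\|^2\leq Cq(u)$ and $\|R_W(iy)\|\to0$. With the claim, this gives $\pm\varsigma\langle Tv_\pm,v_\pm\rangle\geq q(v_\pm)/2$ for large $y$. By (\ref{eq:sign}), $q(v_\pm)=0$. So $v=0$, a contradiction.
\end{proof}

\begin{lemma}\label{l:separate}
Almost surely on $\mcg$, the large zeros of $s_W$ satisfy Proposition \ref{p:random}(c).
\end{lemma}

\begin{proof}
Let $\varrho$ be a large power of $2$ and $k=k(\varrho)$. For $\phi_i$ of generation $k$, let $W^i$ and $F^i$ be $W$ and $F_\sigma$ with $\sigma_i$ set to $0$. The function $h_i(\lambda)=1/\langle R_{W^i}(-\lambda)\phi_i,\phi_i\rangle$ does not depend on $\sigma_i$, and
\begin{equation}\label{eq:krein}
\langle R_W(-\lambda)\phi_i,\phi_i\rangle=\frac1{h_i+\sigma_i},\qquad F_\sigma h_i=F^i\,(h_i+\sigma_i).
\end{equation}
Since $-\Delta+W^i\geq0$, the Cauchy--Schwarz inequality gives $\langle(1-\Delta+W^i)^{-1}\phi_i,\phi_i\rangle\geq\varrho^{-C}$. Also $|D_{W^i}|\geq c$ in the upper half plane. By (\ref{eq:apriori}), Lemma \ref{l:koebe} applies to $h_i$, with $S$ the set of negatives of the resonances of $W^i$ of norm at most $2\varrho$. It gives a set $\Sigma_i$ which does not depend on $\sigma_i$.

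The density of $\sigma_i$ is at most $\varrho^C/\mu_k$. Put $\epsilon=\mu_k\varrho^{-C'}$ with $C'$ large. By the Borel--Cantelli lemma, almost surely on $\mcg$ we have $\dist(-\sigma_i,\Sigma_i)\geq2\epsilon$ for all large $\varrho$ and all $\phi_i$ of generation $k(\varrho)$.

Let $z$ be a zero with $\varrho/2\leq r\leq\varrho$, and let $\mathsf P$ be the leading Laurent coefficient of $R_W(-\lambda)$ at $z$. It is symmetric, and each $u$ in its range satisfies $u=-R_0(z)Wu-E(z)Wu$. By (\ref{eq:free}) and (\ref{eq:markov}), (\ref{eq:frame}) applies to $u$. Using it twice and polarizing, we find an $i$ with
$$|\langle\mathsf P\phi_i,\phi_i\rangle|\geq\varrho^{-C}\|\mathsf P\|.$$
By (\ref{eq:krein}), $h_i(z)=-\sigma_i$, while $|h_i+\sigma_i|\geq c$ on $\Real$. So we may use Lemma \ref{l:koebe} with $z_0=\Re z$. It gives $|h_i'(z)|\geq\epsilon/(16\varrho)$. Therefore the pole has order one, and
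$$\|\mathsf P\|\leq\varrho^C/|h_i'(z)|\leq e^{Cy}$$
by Lemma \ref{l:depth}. By Lemma \ref{l:koebe} and (\ref{eq:krein}), $z$ is a simple zero of $F_\sigma$ and the only zero within distance $\epsilon/(16|h_i'(z)|)\geq\epsilon\varrho^{-C}\|\mathsf P\|$.

It remains to bound $\|\mathsf P\|$ from below. Apply $L_W(-\lambda)$ to a null vector of $L_W(-z)$. By (\ref{eq:free}), $\|L_W(-\lambda)^{-1}\|\geq ce^{-2Ay}/|\lambda-z|$ near $z$. Since $L_W^{-1}=I-WR_W$, we get $\|\mathsf P\|\geq ce^{-2Ay}$.
\end{proof}

By Lemma \ref{l:large} and Fubini's theorem, (a) holds almost surely on $\mcg$. Lemmas \ref{l:depth}--\ref{l:separate} give (b) and (c). This proves Proposition \ref{p:random}.

\section{Proof of Theorem \ref{thm:prescribe}}\label{s:main}

Fix $W$ and $Z$ as in Proposition \ref{p:random}. For real $f\in C_c^\infty(\Real^d)$ put $m_f(\lambda)=\langle R_W(\lambda)f,f\rangle$. By (\ref{eq:chain}),
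\begin{equation}\label{eq:rankone}
s_{W+f\otimes f}(\lambda)=s_W(\lambda)\frac{1+m_f(-\lambda)}{1+m_f(\lambda)}.
\end{equation}
The plan is as follows. Lemma \ref{l:psi} provides the main factor of the function which is to equal $1+m_f$. Lemma \ref{l:interp} realizes its poles by a function in $\mch_1$. The remainder is entire, and we realize it in the free channels $\mch_0$.

Let $g=s_*/s_W$ and $\delta(\lambda)=\min(1,\dist(\lambda,Z))$. The function $|g|^{1/2}$ is subharmonic away from the poles of $g$, and $g$ is bounded for large $\lambda$ with $y\leq1$. So Proposition \ref{p:random}(a) gives
\begin{equation}\label{eq:g}
|g(\lambda)|\leq Cr^6\delta(\lambda)^{-4}.
\end{equation}
We call a nonnegative, rapidly decreasing function $w$ on $\Real$ \emph{$\epsilon$-small} if $\sup\langle\lambda\rangle^{d+6}w\leq\epsilon$.

\begin{lemma}\label{l:psi}
For each $\epsilon>0$ there is a meromorphic function $\Psi$ on $\Complex$, with $\Psi(-\bar\lambda)=\overline{\Psi(\lambda)}$, so that:
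\begin{enumerate}
\item[(i)] $\Psi\to1$ in the closed upper half plane, and $|\Psi-1|\leq|\lambda|^{d+4}w$ on $\Real$ for an $\epsilon$-small $w$.
\item[(ii)] The poles of $\Psi$ are simple and lie in $-Z$, and $|\Psi(-\lambda)|\leq r^Ce^{Cy}\delta(\lambda)^{-4}$.
\item[(iii)] $\Psi(-\lambda)/\Psi(\lambda)=\pm g(\lambda)H_0(-\lambda)/H_0(\lambda)$, where $H_0$ is entire, of exponential type, and has finitely many zeros in the closed upper half plane.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Real$ we have $g=\pm e^{i\vartheta}$ with $\vartheta$ real and odd. By Lemma \ref{l:log}, $\vartheta'$ is a symbol of order $-2$. So $\vartheta'=\hat v$, where $v$ is real and even, and $t^jv^{(j)}(t)$ is bounded and rapidly decreasing on $(0,\infty)$ for each $j$. For $\Im\lambda\geq0$ put
$$B(\lambda)=\exp\int_0^\infty(1-e^{i\lambda t})\frac{v(t)}t\,dt.$$
Then $B$ and $1/B$ are polynomially bounded in the upper half plane and are symbols on $\Real$, where $B(-\lambda)=\pm g(\lambda)B(\lambda)$. This identity continues $B$ meromorphically to $\Complex$. Its poles outside $-Z$ form a finite set $Z'$ in the open lower half plane.

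We have $1/B=\hat u$ for a real distribution $u$ supported in $[0,\infty)$, which agrees with a Schwartz function for $t\geq1$. Let $\theta\in C_c^\infty((-1,1))$ be real and equal to $1$ near $0$, and put $u_\tau=\theta(\cdot/\tau)u$. Define
$$H_0=\hat u_\tau+e^{i\tau\lambda}\hat h_\tau.$$
We choose the real function $h_\tau\in C_c^\infty((0,1))$ so that $BH_0$ has no poles in $Z'$ and $H_0-1/B=O(\lambda^{d+4})$ at $0$. These conditions prescribe finitely many derivatives of $\hat h_\tau$ at the points of $Z'\cup\{0\}$. The prescribed values respect the symmetry $\lambda\mapsto-\bar\lambda$ and are $O(\tau^{-\infty})$. So we can take $h_\tau=O(\tau^{-\infty})$ in a fixed finite-dimensional space.

Now $H_0-1/B$ is the Fourier transform of a function supported in $(0,\infty)$ which tends to $0$ in the Schwartz space as $\tau\to\infty$. For large $\tau$, $\Psi=BH_0$ has all the stated properties; for (ii) use (\ref{eq:g}).
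\end{proof}

\begin{lemma}\label{l:interp}
Let $C_3>0$. Suppose that numbers $c_\zeta$, $\zeta\in-Z$, satisfy $|c_\zeta|\leq e^{C_3|\Im\zeta|}$ and $c_{-\bar\zeta}=-\overline{c_\zeta}$. For every large $\tau$ there is a real $f\in C_c^\infty(B_{2\tau})\cap\mch_1$ so that $m_f$ is holomorphic outside $-Z$, has at most a simple pole with residue $c_\zeta$ at each $\zeta\in-Z$, and satisfies
$$|m_f(\lambda)|\leq C_\tau e^{C_\tau|\lambda|}/\delta(-\lambda),\qquad\lambda\in\Complex.$$
Moreover $\|f\|_{H^n}\leq C_ne^{-\tau}$ for every $n$. The constants, and how large $\tau$ must be, depend on the $c_\zeta$ only through $C_3$.
\end{lemma}

\begin{proof}
By Proposition \ref{p:random}(c), the residue of $R_W$ at $\zeta$ is $u_\zeta\otimes u_\zeta$. With $w_\zeta=-Wu_\zeta$ we have
$$u_\zeta=R_0(\zeta)w_\zeta,\qquad L_W(\zeta)w_\zeta=0,\qquad\|w_\zeta\|\leq e^{C|\Im\zeta|}.$$
Since $\zeta\neq-\bar\zeta$, we can choose the signs of the $u_\zeta$ and of square roots $\xi_\zeta$ of $c_\zeta$ so that $u_{-\bar\zeta}=i\overline{u_\zeta}$ and $\xi_{-\bar\zeta}=i\overline{\xi_\zeta}$. Fix a real $\theta\in C_c^\infty((0,1))$ with integral $1$, and define $G$ by
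$$\hat G(\lambda)=\sum_\zeta\xi_\zeta e^{-i\tau\zeta}\,\hat\theta(\lambda-\zeta)\frac{L_W(\lambda)w_\zeta}{\lambda-\zeta}.$$
The quotient equals $W(R_0(\lambda)-R_0(\zeta))w_\zeta/(\lambda-\zeta)$. It is the Fourier transform of an $L^2(B_A)$-valued function supported in $[0,2A]$ and bounded by $e^{C|\Im\zeta|}$. By Proposition \ref{p:random}(b), $\sum|\zeta|^ne^{-|\Im\zeta|}<\infty$ for every $n$. So for large $\tau$ the function $G$ is smooth in $t$, real, $\mch_1$-valued and supported in $[0,2A+1]$, and $\|\partial_t^nG\|\leq C_ne^{-\tau}$.

Let $\mathcal K_\pm$ be the convolution operators on $L^2(\Real;L^2(B_A))$ with multipliers $WR_0(\pm\lambda)$. Their kernels are supported in $\pm[0,2A]$. They have norm at most $1/4$, and by (\ref{eq:free}) they gain one derivative in $t$. Let $\kappa:\Real\to[0,1]$ be smooth, equal to $0$ for $t\leq0$ and to $1$ for $t\geq1$. The equation
$$X+\mathcal K_-(\kappa X)+\mathcal K_+((1-\kappa)X)=G$$
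can be solved by a Neumann series among the functions supported in $|t|\leq2A+1$. Iterating the equation gives $\|\partial_t^nX\|\leq C_ne^{-\tau}$. With $X_1=\kappa X$, the equation reads
\begin{equation}\label{eq:wh}
\big(L_W(\lambda)-L_W(-\lambda)\big)\hat X_1=L_W(\lambda)\hat X-\hat G.
\end{equation}

Set
$$f=2\int\cos((t+\tau)|D|)X_1(t)\,dt.$$
Then $f$ is real, lies in $\mch_1$ and is supported in $B_{2\tau}$. Integration by parts in $t$ gives the Sobolev bounds. We have
$$\mathsf S(s)f=\int\big(\mathsf S(s-t-\tau)+\mathsf S(s+t+\tau)\big)X_1(t)\,dt.$$
On $B_A$, for $\tau>2A$, the second term vanishes when $s\geq0$ and the first when $s\leq0$. Hence $R_0(\lambda)f=e^{i\tau\lambda}(R_0(\lambda)-R_0(-\lambda))\hat X_1$ on $B_A$. Insert this and (\ref{eq:wh}) in $R_Wf=R_0f-R_WWR_0f$. We obtain, on all of $\Real^d$,
$$R_W(\lambda)f=R_0(\lambda)\Big(f-e^{i\tau\lambda}\hat X+\sum_\zeta\xi_\zeta e^{i\tau(\lambda-\zeta)}\frac{\hat\theta(\lambda-\zeta)}{\lambda-\zeta}w_\zeta\Big).$$
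This gives the location of the poles and the bound on $m_f$. Comparing residues gives $\langle f,u_\zeta\rangle=\xi_\zeta$, so the residue of $m_f$ at $\zeta$ is $c_\zeta$.
\end{proof}

We next describe the functions $m_f$ coming from the free channels. Let $\beta\in\mce$ be nonnegative on $\Real$, and write $\beta=\kappa_0^2+\lambda^2\kappa_1^2$ as in Lemma \ref{l:entire}. Let $f_\beta$ be the constant $2(2\pi)^{(d-1)/2}$ times $\kappa_0(|D|)e^0_3+\kappa_1(|D|)e_4^0$. This is a real function in $C_c^\infty\cap\mch_0$, where $R_W=R_0$. By (\ref{eq:E}), $\Im m_{f_\beta}=\lambda^{d+4}\beta$ on $\Real$. So $m_{f_\beta}$ is the entire function $\mathcal C_\beta$ given in the upper half plane by
$$\mathcal C_\beta(\lambda)=\frac1\pi\int\frac{\mu^{d+4}\beta(\mu)}{\mu-\lambda}\,d\mu.$$
Call $\beta$ \emph{admissible} if it has type at most $1$ and $\int|\mu|^{d+4}\beta\,d\mu\leq1$. In that case $\mathcal C_\beta$ is the Fourier transform of a function supported in $[0,1]$ and bounded by $1$. Thus $|\mathcal C_\beta(\lambda)|\leq e^{|\Im\lambda|}$.

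\begin{proof}[Proof of Theorem \ref{thm:prescribe}]
Fix a small $\epsilon>0$, and take $\Psi$ and $w$ from Lemma \ref{l:psi}. For admissible $\beta$ let
$$\Phi=\Psi\,(1+\mathcal C_\beta).$$
By Lemma \ref{l:psi}(ii) and Proposition \ref{p:random}, the residues of $\Phi$ are at most $e^{C|\Im\zeta|}$, with $C$ independent of $\beta$. Apply Lemma \ref{l:interp} with $c_\zeta=\zeta^{-4d}\operatorname{Res}_\zeta\Phi$ to get a function $f_0$, and put $f_1=(-\Delta+W)^df_0$. Since $m_{f_1}-\lambda^{4d}m_{f_0}$ is a real polynomial, $m_{f_1}$ has the same principal parts as $\Phi$.

For real $\lambda$, the operator $R_W=R_0-R_0T_WR_0$ has norm at most $C\tau^4$ on $L^2(B_{2\tau})$. Applying this to $(-\Delta+W)^nf_0$ gives $|\lambda^{4n}\Im m_{f_0}|\leq C_n\tau^4e^{-2\tau}$ for every $n$. So we can fix $\tau$ and an $\epsilon$-small $w_1$, both independent of $\beta$, with $|\Im m_{f_1}|\leq|\lambda|^{d+4}w_1$ on $\Real$.

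Now choose $\beta\geq4w+2w_1$ by Lemma \ref{l:entire}(b). If $\epsilon$ is small enough, then $\beta$ is admissible and $\Re\Psi\geq1/2$ on $\Real$. For $\lambda>0$,
\begin{equation}\label{eq:positive}
\Im\Phi\geq\lambda^{d+4}(\beta/2-2w)\geq\Im m_{f_1}.
\end{equation}

The function $m=\Phi-1-m_{f_1}$ is entire. It is bounded by $Ce^{C|\lambda|}$ outside disjoint discs of radii $e^{-C|\Im\zeta|}$ about the points $\zeta\in-Z$. By the maximum principle it has exponential type. On $\Real$, $\Im m=(m(\lambda)-m(-\lambda))/(2i)$ is rapidly decreasing and is $O(\lambda^{d+4})$ at $0$. Hence $\Im m=\lambda^{d+4}\beta'$ with $\beta'\in\mce$, and $\beta'\geq0$ by (\ref{eq:positive}). Since $m\to0$ in the closed upper half plane, $m=\mathcal C_{\beta'}$.

Put $f=f_1+f_{\beta'}$. The resolvent preserves $\mch_0$ and $\mch_1$, so $1+m_f=1+m_{f_1}+\mathcal C_{\beta'}=\Phi$. By (\ref{eq:rankone}) and Lemma \ref{l:psi}(iii),
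$$s_{W+f\otimes f}(\lambda)=\pm\,s_{V'}(\lambda)\,e^{i(p_V-p_{V'})(\lambda)}\,\frac{H(-\lambda)}{H(\lambda)},\qquad H=H_0\,(1+\mathcal C_\beta).$$
The function $H$ has exponential type and finitely many zeros in the closed upper half plane. So $K=U(W+f\otimes f)U-V\in\mfk$ has the required resonances. By Jensen's formula $H$ has $O(r)$ zeros of norm at most $r$.
\end{proof}

\section{Proofs of Theorems \ref{thm:linear} and \ref{thm:rankone}}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Only the lower bound remains. It extends (\ref{eq:sb}), and its last step is the argument of \cite{chlb}. Let $W=V+K$ and $\mathcal D_0=\det_{2d}L_W$. By (\ref{eq:free}), $\mathcal D_0=1+O(1/r)$ in the closed upper half plane. We have $\mathcal D_0(-\lambda)=\mathcal D_0(\lambda)s_W(\lambda)e^{q_W(\lambda)}$, where
$$q_W(\lambda)=\sum_{j=1}^{2d-1}\frac{(-1)^j}j\tr\big((WR_0(-\lambda))^j-(WR_0(\lambda))^j\big)$$
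is odd, entire and of exponential type. By Lemma \ref{l:log}, $q_W+ip_V$ equals a constant plus $O(1/\lambda)$ as $\lambda\to+\infty$.

This constant is $0$. Indeed, it does not depend on $K$, because $q_W-q_V=O(1/\lambda)$. For the potential $\epsilon V$ it is a polynomial in $\epsilon$, since $q_{\epsilon V}$ is one, and it vanishes for small $\epsilon$ by Levinson's theorem.

By the Paley--Wiener theorem, $q_W+ip_V=q_1(-\lambda)-q_1(\lambda)$, where $q_1$ is the Fourier transform of an $L^2$ function with compact support in $[0,\infty)$. The entire function $\mathcal D=\mathcal D_0e^{-q_1}$ tends to $1$ in the closed upper half plane and satisfies
$$\mathcal D(-\lambda)=\mathcal D(\lambda)s_W(\lambda)e^{-ip_V(\lambda)}.$$
By (\ref{eq:upper}) it has finite order.

Suppose $n_W(r)=o(r)$. By Hadamard's factorization, $\ln|\mathcal D(re^{i\theta})|$ is a trigonometric polynomial of bounded degree plus a term which is $o(r)$ in $L^1(d\theta)$. It tends to $0$ for $0\leq\theta\leq\pi$, so the trigonometric polynomial is $o(r)$ as well. Thus $\mathcal D$ has exponential type zero. Being bounded on $\Real$, it is identically $1$. Hence $s_W=e^{ip_V}$. Also $L_W(0)$ is invertible, so $s_W=1+O(\lambda^{d-2})$ at $0$ by (\ref{eq:E}). Therefore $s_W=\exp(ia_1\lambda^{d-2})$. This gives $a_2=0$, that is, $V\equiv0$.
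\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rankone}]
Take $V'=0$ in Sections \ref{s:random} and \ref{s:main}, and put $K'=UWU-V$ and $K''=Uf\otimes Uf$. We must show that $n_W(r)\geq cr^d$; this also forces $f\neq0$.

By Proposition \ref{p:random}(a), every interval $[R,2R]$ with $R$ large contains an $r$ with $\int_0^\pi(\Omega/|s_W|)^{1/2}(re^{i\theta})d\theta\leq r^2$. By the concavity of the logarithm, the definition of $\Omega$ and (\ref{eq:zone}), $\int_0^\pi\ln|s_W(re^{i\theta})|d\theta\geq cr^d$ for this $r$. The function $s_W$ is holomorphic in the closed upper half plane, and its argument is $O(r^{d-2})$ on $[-r,r]$. Jensen's formula for a half plane, as stated in \cite[Section 2]{sectors}, gives
$$\int_0^r\frac{n_W(t)}t\,dt=\frac1{2\pi}\int_0^\pi\ln|s_W(re^{i\theta})|\,d\theta+O(r^{d-2})\geq c'r^d.$$
Since $n_W(t)\leq Ct^d$, the part of the first integral over $[0,\epsilon r]$ is at most $c'r^d/2$ for a small fixed $\epsilon$. Thus $n_W(r)\ln(1/\epsilon)\geq c'r^d/2$. By monotonicity, $n_W(r)\geq cr^d$ for all large $r$.
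\end{proof}

\begin{thebibliography}{99}
\bibitem{am} M. Aizenman and S. Molchanov, \emph{Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys. 157 (1993).
\bibitem{by} A. Baranov and D. Yakubovich, \emph{One-dimensional perturbations of unbounded selfadjoint operators with empty spectrum}, arXiv:1304.5800.
\bibitem{bg} Y. Belov and P. Gubkin, \emph{Resonances sets of Schr\"odinger operators}, arXiv:2602.04828.
\bibitem{chlb} T. Christiansen, \emph{Some lower bounds on the number of resonances in Euclidean scattering}, Math. Res. Lett. 6 (1999).
\bibitem{counterex} T. Christiansen, \emph{Schr\"odinger operators with complex-valued potentials and no resonances}, Duke Math. J. 133 (2006).
\bibitem{sectors} T.J. Christiansen, \emph{Schr\"odinger operators and the distribution of resonances in sectors}, Anal. PDE 5 (2012).
\bibitem{ch} T. Christiansen and P.D. Hislop, \emph{The resonance counting function for Schr\"odinger operators with generic potentials}, Math. Res. Lett. 12 (2005).
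\bibitem{cun} T. Cunningham, \emph{Schr\"odinger operators with generic potentials achieve maximal resonance density}, arXiv:2606.09358.
\bibitem{dn} T.-C. Dinh and V.-A. Nguyen, \emph{Distribution of scattering resonances for generic Schr\"odinger operators}, arXiv:1709.06375.
\bibitem{dv} T.-C. Dinh and D.-V. Vu, \emph{Asymptotic number of scattering resonances for generic Schr\"odinger operators}, Comm. Math. Phys. 326 (2014).
\bibitem{dz} S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering resonances}, Grad. Stud. Math. 200, Amer. Math. Soc., 2019.
\bibitem{kz} F. Klopp and M. Zworski, \emph{Generic simplicity of resonances}, Helv. Phys. Acta 68 (1995).
\bibitem{kor} E. Korotyaev, \emph{Inverse resonance scattering on the half line}, Asymptot. Anal. 37 (2004).
\bibitem{levin} B.Ja. Levin, \emph{Distribution of zeros of entire functions}, Amer. Math. Soc., 1964.
\bibitem{sb} A. S\'a Barreto, \emph{Remarks on the distribution of resonances in odd dimensional Euclidean scattering}, Asymptot. Anal. 27 (2001).
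\bibitem{sj} J. Sj\"ostrand, \emph{Weyl law for semi-classical resonances with randomly perturbed potentials}, arXiv:1111.3549.
\bibitem{sjzw} J. Sj\"ostrand and M. Zworski, \emph{Complex scaling and the distribution of scattering poles}, J. Amer. Math. Soc. 4 (1991).
\bibitem{smzw} H. Smith and M. Zworski, \emph{Heat traces and existence of scattering resonances for bounded potentials}, Ann. Inst. Fourier 66 (2016); arXiv:1411.5420.
\bibitem{stefanov} P. Stefanov, \emph{Sharp upper bounds on the number of the scattering poles}, J. Funct. Anal. 231 (2006).
\bibitem{zwrad} M. Zworski, \emph{Sharp polynomial bounds on the number of scattering poles of radial potentials}, J. Funct. Anal. 82 (1989).
\bibitem{zwodd} M. Zworski, \emph{Sharp polynomial bounds on the number of scattering poles}, Duke Math. J. 59 (1989).
\end{thebibliography}

\end{document}
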